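\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,cite}

\def\BC{\mathbb C}
\def\BN{\mathbb N}
\def\BR{\mathbb R}
\def\cA{\mathcal A}
\def\cO{\mathcal O}
\def\rd{\mathrm d}
\def\e{\mathrm e}
\def\ri{\mathrm i}
\def\rRe{\mathrm{Re}\,}
\def\al{\alpha}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\ze{\zeta}
\def\Om{\Omega}
\def\om{\omega}
\def\pa{\partial}
\def\tri{\triangle}
\def\wh{\widehat}
\def\wt{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf Inverse moving source problem for time-fractional evolution equations: Simultaneous determination of profiles and orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study moving sources $f(x-\rho(t))$ in evolution equations of order $\al\in(0,2)$ in time, including the heat equation, when neither the profile $f$ nor the orbit $\rho$ is known. The solution is observed in an arbitrarily small open set away from the sources, over an arbitrary finite time interval. For one source, we prove that the data determine both $f$ and $\rho$, with exactly one family of exceptions: $1/\al$ is an integer, the motion is uniform, and $f$ lies in the range of an explicit differential operator. In particular, every source of nonzero total mass is determined. For finitely many accelerating sources with distinct nonzero velocities, we determine their number, profiles and orbits. Uniqueness fails for $\al=2$.

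\medskip\noindent{\bf Keywords}\ \ inverse moving source problem, time-fractional evolution equation, simultaneous determination, subharmonic function, uniqueness
\end{abstract}

\section{Introduction}

Fix an order $0<\al<2$, a time $T>0$ and a bounded domain $\Om\subset\BR^d$ with $d\ge2$. We study the problem
\begin{equation}\label{eq-u}
\begin{cases}
(\pa_{0+}^\al-\tri)u=F & \mbox{in }\Om\times(0,T),\\
u=\pa_t^{\lceil\al\rceil-1}u=0 & \mbox{in }\Om\times\{0\},
\end{cases}
\end{equation}
where $\pa_{0+}^\al$ is the Caputo derivative. This is the heat equation for $\al=1$, and a model of anomalous diffusion or viscoelasticity otherwise. One may add the homogeneous Dirichlet condition, but no boundary condition will be used. The source term is
\begin{equation}\label{eq-F}
F(x,t)=h(t)\sum_{j=1}^nf_j(x-\rho_j(t)),
\end{equation}
where $f_j$ are the profiles, $\rho_j$ are the orbits and $h\in C[0,T]$ is a known intensity. All sources stay in a compact set $D\subset\Om$ such that $\Om\setminus D$ is connected. The observation set $\om$ is any nonempty open subset of $\Om\setminus D$.

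\begin{prob}\label{prob-1}
Let $n=1$ and $h\equiv1$. Determine both $f_1$ and $\rho_1$ from $u|_{\om\times(0,T)}$.
\end{prob}

\begin{prob}\label{prob-2}
Determine the number $n$ and all $f_j,\rho_j$ in \eqref{eq-F} from $u|_{\om\times(0,T)}$.
\end{prob}

The existing theory for extended moving sources treats one of the two unknowns as given. Liu, Hu and Yamamoto \cite{LHY21} determined one or two profiles moving with known constant velocities. For $\al\ne1$ their observation set surrounds the whole boundary. They also determined one profile on a known general orbit from full Cauchy data over infinite time, and they asked for results with general orbits, smaller observation sets and partial boundary data. In the companion paper \cite{HLY20}, the profile is known and the orbit is recovered from interior points which the source covers. The same division into two problems appears in Hu, Kian, Li and Zhao \cite{HKLZ19} for Maxwell's equations and in Zhao \cite{Z23} for the heat equation. Work on moving point sources, such as \cite{NIO12,AET22,QXZ26}, prescribes the profile by assumption. In another direction, Janno \cite{J26} determined a general $F(x,t)$ when $\al\in(0,1)$ is irrational and the observation is made after the source has been switched off. Without a structural assumption this is impossible while the source remains active, because any $u\in C_0^\infty(D\times(0,T))$ solves \eqref{eq-u} with some $F$. We know of no earlier uniqueness theorem in which a general profile and a general orbit are both unknown.

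In this paper we solve the uniqueness question in Problem \ref{prob-1} completely for $C^2$ orbits, and we solve it in Problem \ref{prob-2} under generic conditions on the orbits. The profiles are arbitrary compactly supported $L^2$ functions. They may change sign and overlap.

The proofs start by testing \eqref{eq-u} against exponentials, as in \cite{LHY21,Z23}. This gives an approximate linear relation among integrals which depend only on the orbits. Its coefficients are the Fourier--Laplace transforms of the unknown profiles. We take the frequency close to the complex null cone used by Calder\'on \cite{C80}. There, because $\al<2$, the coefficients are polynomials of low degree up to negligible errors. Approximate linear dependence over such polynomials is measured by a determinant, and hence it spreads from some directions to all directions by subharmonicity. This step is akin to Sadullaev's use of Hankel determinants in rapid rational approximation \cite{S86}. We carry the relation from a direction in which one source is ahead of the others to a direction in which its orbit is concave. There it contradicts Laplace's method. Thus, if the data vanish, the leading source cannot accelerate.

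Section \ref{sec-main} states three lemmas and the main results, and Section \ref{sec-lem} proves the lemmas. Section \ref{sec-key} proves the statement on the leading source. Problems \ref{prob-1} and \ref{prob-2} are treated in Sections \ref{sec-one} and \ref{sec-many}, and the wave equation in Section \ref{sec-wave}. Section \ref{sec-end} lists open questions.

\section{Preliminaries and main results}\label{sec-main}

Let $J^\beta g(t)=\Gamma(\beta)^{-1}\int_0^t(t-r)^{\beta-1}g(r)\,\rd r$ for $\beta>0$. A \emph{solution} to \eqref{eq-u} is a function $u\in L^2(\Om\times(0,T))$ such that $u=J^\al(\tri u+F)$ in the sense of distributions. The usual solutions of the Dirichlet problem (see \cite{SY11}) have this property. A \emph{source} is a pair $(f,\rho)$ with
\[
0\ne f\in L^2(\BR^d),\quad\rho\in C^2([0,T];\BR^d),\quad\rho(0)=0,\quad\mathrm{supp}\,f+\rho(t)\subset D\quad(0\le t\le T).
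\]
The normalization $\rho(0)=0$ removes the trivial freedom of translating $f$ and $\rho$ together. An \emph{initial interval} is an interval $[0,\ve]$ with $\ve>0$.

The dot product on $\BC^d$ is bilinear, and complex powers are principal values. We set
\[
\wh f(\ze)=\int_{\BR^d}f(x)\,\e^{\ze\cdot x}\rd x,\qquad I_j^{a,t}(\ze,s)=\int_a^th(r)\,\e^{\ze\cdot\rho_j(r)-sr}\rd r.
\]
A finite family $\{(f_j,\rho_j)\}$ is called \emph{silent} on $[0,T]$ if, for some $C$,
\begin{equation}\label{eq-silent}
\Big|\sum_j\wh f_j(\ze)I_j^{0,T}(\ze,s)\Big|\le C\e^{C|\ze|-T\rRe s}\quad\mbox{whenever }\rRe s\ge1,\ \ze\cdot\ze=s^\al.
\end{equation}
Two properties follow from the definition. A silent family is silent on each $[0,t]$ with $0<t<T$. Moreover, if \eqref{eq-F} vanishes for $t\le t_*<T$, then we may \emph{restart} at $t_*$: the pairs $(f_j(\cdot-\rho_j(t_*)),\rho_j(t_*+\cdot)-\rho_j(t_*))$, with intensity $h(t_*+\cdot)$, are silent on $[0,T-t_*]$.

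\begin{lem}\label{lem-silent}
If a solution to \eqref{eq-u}--\eqref{eq-F} vanishes in $\om\times(0,T)$, then the family of sources is silent on $[0,T]$.
\end{lem}

\begin{lem}\label{lem-orbit}
Let $y_1,y_2$ be real Lipschitz functions on $[0,T]$ with $y_1(0)=y_2(0)=0$. Suppose that for some $\ve>0$,
\[
\int_0^T\e^{-sr}\big(\e^{s^{\al/2}y_1(r)}-\e^{s^{\al/2}y_2(r)}\big)\,\rd r=O(\e^{-\ve s})\quad\mbox{as }s\to+\infty.
\]
Then $y_1=y_2$ on an initial interval.
\end{lem}

For a polynomial $P$ in one variable, $\|P\|$ denotes the Euclidean norm of its coefficients. The measure of a subset of $\BC$ always means its outer Lebesgue measure.

\begin{lem}\label{lem-spread}
Let $O\subset\BC$ be a domain, $O'\subset O$ be compact, $\kappa>0$ and $n\in\BN$. There is $\vartheta>0$, depending only on these data, with the following property. Let $X\subset\BC$ be bounded and open, let $g_1,\ldots,g_n$ be holomorphic in $O\times X$ with $|g_j|\le1$, and let $N\in\BN$ and $\delta>0$. Suppose that for every $w$ in a subset of $O'$ of measure at least $\kappa$, there are polynomials $P_j$ with
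\[
\deg P_j\le N,\quad\max_j\|P_j\|=1,\quad\sup_X\Big|\sum_jP_jg_j(w,\cdot)\Big|\le\delta.
\]
Then for every $w\in O'$ there are polynomials $Q_j$ with
\[
\deg Q_j\le2N,\quad\max_j\|Q_j\|=1,\quad\Big\|\sum_jQ_jg_j(w,\cdot)\Big\|_{L^2(X)}\le C^N\delta^\vartheta,
\]
where $C$ depends only on $X$ and $n$.
\end{lem}

We can now state the main results.

\begin{thm}\label{thm-one}
Let $0<\al<2$ and $h\equiv1$. For $j=1,2$, let $(f_j,\rho_j)$ be a source and $u_j$ be a solution to \eqref{eq-u} with $F=f_j(x-\rho_j(t))$. If $u_1=u_2$ in $\om\times(0,T)$, then one of the following holds.

{\rm(a)} $f_1=f_2$, and $\rho_1=\rho_2$ on $[0,T]$.

{\rm(b)} $m:=1/\al$ is an integer, and there are vectors $p_1\ne p_2$ and a compactly supported $\phi\in H^{2m}(\BR^d)$ such that
\[
\rho_j(t)=p_jt\quad(0\le t\le T),\qquad f_j=(\tri^m+p_j\cdot\nabla)\phi,\qquad j=1,2.
\]
Conversely, in case {\rm(b)}, for each solution $u_2$ there is a solution $u_1$ which coincides with it outside $D$.
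\end{thm}

\begin{thm}\label{thm-many}
Let $0<\al<2$, and suppose that $h$ does not vanish identically on any open interval. Let $\{(f_j,\rho_j)\}_{j=1}^n$ and $\{(\wt f_k,\wt\rho_k)\}_{k=1}^{\wt n}$ be families of sources with solutions $u$ and $\wt u$. Assume that in each family no orbit is affine on an open interval, and the initial velocities are nonzero and pairwise distinct. If $u=\wt u$ in $\om\times(0,T)$, then $n=\wt n$ and, after renumbering, the following hold.

{\rm(a)} For all $j$, we have $f_j=\wt f_j$, and $\rho_j=\wt\rho_j$ on an initial interval.

{\rm(b)} If $\rho_1'(t),\ldots,\rho_n'(t)$ are nonzero and pairwise distinct for each $t<T$, then $\rho_j=\wt\rho_j$ on $[0,T]$ for all $j$.
\end{thm}

\begin{rem}
(a) By Theorem \ref{thm-one}, a source is determined among all single sources as soon as $1/\al\notin\BN$, or $\int f_1\,\rd x\ne0$, or $\rho_1''\not\equiv0$. The orbit may stop, turn back or cross itself.

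(b) Since $d\ge2$, all conditions on the orbits in Theorem \ref{thm-many} hold after a generic perturbation of smooth orbits by quadratic polynomials. Theorem \ref{thm-one}(b) shows that uniform motions cannot simply be admitted.

(c) For the Dirichlet problem in a smooth domain, both theorems remain true with the data $\pa_\nu u$ on any nonempty open part of $\pa\Om$, for $0<t<T$. Indeed, extend the difference of two solutions by zero across this part, and choose $\om$ in the added region.
\end{rem}

The restriction $\al<2$ is necessary. The next example adapts Schott's radiationless motions of a charged shell \cite{S33}. It shows that waves cannot distinguish an oscillating source from a source at rest, even with nonzero mass and infinite observation time.

\begin{prop}\label{prop-wave}
Let $\rho\in C^2(\BR;\BR^d)$ be even and $2\ell$-periodic with $\rho(0)=0$, and let $R>\ell+\max|\rho|$. There are $f_1,f_2\in C_0^\infty(\BR^d)$ with $\int f_1\,\rd x=\int f_2\,\rd x=1$ such that the solution to
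\[
(\pa_t^2-\tri)u=f_1(x-\rho(t))-f_2(x),\qquad u(\cdot,0)=\pa_tu(\cdot,0)=0
\]
and both source terms vanish for $|x|\ge R$ and all $t\ge0$.
\end{prop}

\section{Proofs of Lemmas \ref{lem-silent}--\ref{lem-spread}}\label{sec-lem}

We use three standard facts.

\begin{itemize}
\item[(F1)] If $O\subset\BC$ is a domain and $X\subset O$ is compact, then $\int_X|v|\le C(O,X)\inf_X|v|$ for all subharmonic $v\le0$ in $O$. This is the sub-mean value inequality along a chain of discs.
\item[(F2)] Let $P\ne0$ have degree at most $N\ge1$, and let $B$ be a disc. By Jensen's formula, both $\log\sup_B|P|$ and the mean of $\log|P|$ over $\pa B$ differ from $\log\|P\|$ by at most $CN$. The constant is locally uniform in the center and the radius of $B$. In particular, $\|PQ\|\ge C^{-N}\|P\|\|Q\|$ if also $\deg Q\le N$.
\item[(F3)] (Phragm\'en--Lindel\"of) If $\Phi$ is bounded and holomorphic in $\rRe s>0$ and is $O(\e^{-\ve s})$ on the positive axis, then $|\Phi(s)|\le\e^{-\ve\rRe s}\sup|\Phi|$. Hence $\Phi=0$ if this holds for all $\ve$. Also, a bounded function whose Laplace transform is $O(\e^{-\ve s})$ as $s\to+\infty$ vanishes a.e.\ on $(0,\ve)$.
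\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem-silent}]
We first show that $u=0$ outside $D$. Unique continuation with zero initial data is known in greater generality \cite{LN19}, but here it follows from analyticity. Let $\chi\in C_0^\infty(\Om\setminus D)$ equal $1$ near a point $x_0$. Then $v=\chi u$ satisfies $v=J^\al(\tri v+g)$ in $\BR^d$, where $g=u\tri\chi-2\,\mathrm{div}(u\nabla\chi)$ vanishes near $x_0$. Extend $g$ by zero for $t>T$. After the Fourier transform in $x$, the equation is a uniquely solvable scalar Volterra equation. Therefore $v$ is the inverse Laplace transform, along $\rRe s=1$, of $\Phi_s*\int_0^T\e^{-st}g\,\rd t$, where
\[
\Phi_s(x)=(2\pi)^{-d/2}(\tau/|x|)^{d/2-1}K_{d/2-1}(\tau|x|),\qquad\tau=s^{\al/2},
\]
and $K_{d/2-1}$ is the modified Bessel function. We have $|\arg\tau|\le\al\pi/4<\pi/2$. Thus each $x\ne0$ has a complex neighborhood, independent of $s$, in which $\Phi_s$ is holomorphic and $O(\e^{-c|\tau|})$. Consequently $u(\cdot,t)$ is real analytic near $x_0$, and hence in the connected set $\Om\setminus D$, for a.e.\ $t$. As it vanishes in $\om$, it vanishes in $\Om\setminus D$.

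Now let $\ze\cdot\ze=s^\al$ and $y(t)=\wh{u(\cdot,t)}(\ze)$. Define $k=s^\al y+\wh{F(\cdot,t)}(\ze)$ on $(0,T)$ and $k=0$ for $t>T$. Then $y=J^\al k$ on $(0,T)$ and $\|k\|_{L^1}\le C\e^{C|\ze|}$. Since the Laplace transform of $k$ is $s^\al$ times that of $J^\al k$,
\[
\int_0^T\e^{-st}\wh{F(\cdot,t)}(\ze)\,\rd t=s^\al\int_T^\infty\e^{-st}J^\al k\,\rd t.
\]
For $\rRe s\ge1$ the right side is bounded by $|\ze|^2\e^{-T(\rRe s-1)}\|k\|_{L^1}$. This is \eqref{eq-silent}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-orbit}]
Put $\beta=\al/2<1$ and
\[
k(x,t)=\frac1{2\pi\ri}\int\e^{st-xs^\beta}\rd s\qquad(t>0),
\]
where the contour consists of the rays $\arg s=\pm\varphi$ with $\pi/2<\varphi<\min\{\pi,\pi/\al\}$. This function is entire in $x$. It is bounded uniformly in $t$ for $x$ in a small complex neighborhood of any positive number. Estimating the integral directly gives
\begin{equation}\label{eq-k}
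|\pa_xk(x,t)|\le Ct^{-1-\beta}\qquad(x\ge-t^\beta).
\end{equation}
For $x>0$, the function $k(x,t)=x^{-1/\beta}k(1,tx^{-1/\beta})$ is the stable probability density with Laplace transform $\e^{-xs^\beta}$ \cite[XIII.6]{F71}.

Let $g=y_1-y_2$ on $[0,T]$, $g=0$ elsewhere, $y^\sigma=y_2+\sigma g$, and
\[
V(x,t)=\int_0^1\!\!\int_0^{\min\{t,T\}}k(x-y^\sigma(r),t-r)\,g(r)\,\rd r\,\rd\sigma.
\]
For large $x$, the function $V(x,\cdot)$ is bounded and continuous. Its Laplace transform is $s^{-\beta}\e^{-xs^\beta}$ times the integral in the hypothesis. By (F3), $V(x,t)=0$ for small $t$. By analyticity in $x$, this remains true for all $x>\max_jy_j(t)$.

Let $t_1$ be small, and suppose that $\delta=\max_{[0,t_1]}|g|$ is positive and attained at $t$. Take $x=\max_jy_j(t)+\delta$, so that $x_\sigma:=x-y^\sigma(t)\in[\delta,2\delta]$. By \eqref{eq-k} and the Lipschitz condition, replacing $x-y^\sigma(r)$ by $x_\sigma$ in $V$ causes an error $O(\delta t_1^{1-\beta})$. Moreover,
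\[
\Big|\int_0^tk(x_\sigma,t-r)g(r)\,\rd r-g(t)\Big|\le\delta\int_0^\infty k(1,r)\min\{2,C\delta^{1/\beta-1}r\}\,\rd r.
\]
Since $\delta\to0$ as $t_1\to0$, we obtain $0=V(x,t)=g(t)+o(\delta)$. This contradicts $|g(t)|=\delta$ for small $t_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-spread}]
The $n$-tuples of polynomials of degree at most $2N$ form a Euclidean space of dimension $M=n(2N+1)$. Map it into $L^2(X)$ by
\[
A(w)(Q_1,\ldots,Q_n)=C_1^{-N}\sum_jQ_jg_j(w,\cdot),
\]
with $C_1=C_1(X,n)$ so large that $\|A(w)\|\le1$. The product of the $M$ singular values of $A(w)$ is the norm of the exterior power $\bigwedge^MA(w)$, which is holomorphic in $w$. Hence the logarithm $v(w)$ of this product is subharmonic (or identically $-\infty$), and $v\le0$.

For $w$ as in the hypothesis, consider the $(N+1)$-dimensional space of tuples $(QP_1,\ldots,QP_n)$ with $\deg Q\le N$. By (F2), $A(w)$ has norm at most $\delta':=\min\{1,C^N\delta\}$ on this space. So $N+1$ singular values are at most $\delta'$. Thus $v\le(N+1)\log\delta'$ on a closed subset of $O'$ of measure at least $\kappa$. By (F1),
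\[
v\le\kappa\,C(O,O')^{-1}(N+1)\log\delta'\quad\mbox{on }O'.
\]
The least singular value is at most $\e^{v/M}$, and $(N+1)/M\ge1/(2n)$. A corresponding singular vector, suitably normalized, gives the result with $\vartheta=\min\{1,\kappa/(2nC(O,O'))\}$.
\end{proof}

\section{Acceleration of the leading source}\label{sec-key}

\subsection{Choice of frequencies}

Let $e,e'\in\BR^d$ be orthonormal and $\eta=e+\ri e'$, so that $\eta\cdot\eta=0$ and $\eta\cdot\overline\eta=2$. Put
\[
\cO=\{w\in\BC;\ 1/3<|w|<3\},\qquad\cA=\{w\in\BC;\ 1/2\le|w|\le2\}.
\]
For a large parameter $\la$, which tends to infinity along a sequence, we set
\begin{equation}\label{eq-freq}
s=\la z,\qquad\ze=\la w\eta+\frac{\la^{\al-1}z^\al}{4w}\,\overline\eta,\qquad\theta(w)=\rRe(w\eta).
\end{equation}
Then $\ze\cdot\ze=s^\al$, and we regard $I_j^{a,t}$ as a function of $(w,z)$. Since $\al<2$, we have $\ze=\la(w\eta+o(1))$ for $w\in\cO$ and bounded $z$. Hence
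\[
|\e^{\ze\cdot x-st}|=\exp\la\big(\theta(w)\cdot x-t\,\rRe z+o(1)\big).
\]
Let $L=3\max_{j,t}|\rho_j'(t)|$, so that $|\theta(w)\cdot\rho_j'|\le L$ for $w\in\cO$.

We shall consider functions of $z$ which depend on $\la$ and on $w$ in a set $E_\la\subset\cA$. No regularity in $w$ is required of them, and all $o(\cdot)$ terms are uniform in $w\in E_\la$. We write $G\lesssim\e^{\la\gamma}$ on $Z$ if $|G|\le\e^{\la(\gamma+o(1))}$ uniformly on compact subsets of $Z$.

Let $H=\{\rRe z\ge0\}$. We call $P$ \emph{tame} if it is continuous on $H$, holomorphic in the interior, and $P\lesssim1$ on $H$. A tame $P$ is a \emph{unit} if $\int_B\log|P|\ge-o(\la)$ for each closed disc $B$ in the interior of $H$. By (F1), it suffices that $\max_B|P|\ge\e^{-o(\la)}$ for one such disc. Products of units are units, and $s-\ze\cdot p$ is a unit for each $p\in\BR^d$. By (F2), a polynomial in $z^\al$ of degree $o(\la)$ with $\|P\|\le1$ is tame, and it is a unit if $\|P\|\ge\e^{-o(\la)}$.

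\begin{lem}\label{lem-poly}
Let $\{(f_j,\rho_j)\}$ be silent on $[0,T]$, let $\tau\mapsto\wh f_1(\tau e)$ be not identically zero, and let $U\subset\cA$ be a disc. There is $C_1$ such that for all large $\la$ there is a measurable set $E_\la\subset U$ with $|E_\la|\ge|U|/2$ and the following property. For $w\in E_\la$ there are polynomials $P_j$ in $z^\al$ of degree $o(\la)$, with $\max_j\|P_j\|=1$, such that for each $t\in(0,T]$,
\begin{equation}\label{eq-rel}
\sum_jP_jI_j^{0,t}\lesssim\e^{\la(C_1-t\rRe z)}\quad\mbox{on }\{\rRe z>0\}.
\end{equation}
Opposite profiles give opposite polynomials.
\end{lem}

\begin{proof}
Expand $\wh f_j(\sigma\eta+\sigma'\overline\eta)=\sum_kc_{jk}(\sigma)\sigma'^k$. Cauchy's estimate on $|\sigma'|=\la$ gives $|c_{jk}(\la w)|\le\e^{C\la}\la^{-k}$ for $|w|<4$. In \eqref{eq-freq} we have $\sigma'=O(\la^{\al-1})$. So the terms with $k>\la/\sqrt{\log\la}$ have sum $O(\e^{-M\la})$ for every $M$, locally uniformly in $z$. The other terms form a polynomial $\wt P_j$ in $z^\al$.

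By hypothesis some $c_{1k}$ is not identically zero. The subharmonic function $\la^{-1}\log|c_{1k}(\la w)|$ is bounded above on $|w|<4$, and its maximum on $|w|\le2$ is at least $-1$ for large $\la$. By (F1) it is bounded in $L^1(U)$. Hence $\|\wt P_1\|\ge\e^{-C\la}$ on at least half of $U$. Take $P_j=\wt P_j/\max_i\|\wt P_i\|$ there, and use \eqref{eq-silent}.
\end{proof}

\subsection{The key proposition}

\begin{prop}\label{prop-key}
Let $0\le a<t_0<t_1\le T$, $h(t_0)\ne0$, $b\ge L+1$ and $0<c\le1$. Let the measure of $E_\la\subset\cA$ be bounded away from zero. Let $P_1$ be a unit, let $P_2,\ldots,P_n$ be tame, and let $W_a$ be continuous on $H$ and holomorphic in the interior. Put
\[
W_t=W_a+\sum_{j=1}^nP_jI_j^{a,t}\quad(a\le t\le t_1),\qquad y=\theta(w)\cdot\rho_1(t_0).
\]
Assume the following for $w\in E_\la$.

{\rm(i)} $\theta(w)\cdot\rho_1(r)\le y-c(t_0-r)$ and $\theta(w)\cdot\rho_j(r)\le y-c$ for $a\le r\le t_0$ and $j\ge2$.

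{\rm(ii)} $W_a\lesssim\e^{\la(y-c)}$ on $H$.

{\rm(iii)} $W_{t_1}\lesssim\e^{\la(y-c-bt_0)}$ on the line $\rRe z=b$.

\noindent Then $\eta\cdot\rho_1''(t_0)=0$.
\end{prop}

\begin{proof}
Write $\theta=\theta(w)$ and $p=\rho_1'(t_0)$. By (i), $c\le\rRe(w\eta\cdot p)\le L$ for $w\in E_\la$.

\medskip{\bf Step 1}\ \ We show that for each $t$ sufficiently close to $t_0$,
\begin{equation}\label{eq-W}
W_t\lesssim\exp\la\big(\theta\cdot\rho_1(t)-t\,\rRe z\big)\quad\mbox{on }\{0<\rRe z<b\}.
\end{equation}
For such $t$, (i) gives $\theta\cdot\rho_j(r)\le\theta\cdot\rho_1(t)$ for all $j$ and $a\le r\le t$. Together with (ii), this yields $W_t\lesssim\e^{\la\theta\cdot\rho_1(t)}$ on $H$. On $\rRe z=b$ we write $W_t=W_{t_1}-\sum_jP_jI_j^{t,t_1}$. Since $\theta\cdot\rho_j(r)-br$ decreases in $r$, (iii) gives $W_t\lesssim\e^{\la(\theta\cdot\rho_1(t)-bt)}$ on this line. Thus the subharmonic function
\[
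\la^{-1}\log|W_t|-\theta\cdot\rho_1(t)+t\,\rRe z
\]
is at most $o(1)$ on the vertical sides of the rectangle $0\le\rRe z\le b$, $|\mathrm{Im}\,z|\le R$, and at most $bT+o(1)$ on the horizontal sides. The harmonic measure of the horizontal sides tends to zero locally uniformly as $R\to\infty$. This proves \eqref{eq-W}.

\medskip{\bf Step 2}\ \ Suppose that $\gamma:=\eta\cdot\rho_1''(t_0)/2\ne0$. We derive a three-term relation on a short time interval. The domain
\[
O=\{w\in\cO;\ |\arg(w\eta\cdot p)|<3\pi/4\}
\]
contains a point $w_*$ with $q:=-\rRe(w_*\gamma)>0$, because its opening exceeds $\pi$. Fix a compact set $O'\subset O$ containing $w_*$ and all $E_\la$, and let $X=\{|\xi|<2q+4\}$. For small $\ell>0$ we put
\[
\mu=\ell^2\la,\quad z=w\eta\cdot p+\ell\xi,\quad\chi=\e^{st_0-\ze\cdot\rho_1(t_0)},\quad G(w,\xi)=\chi\,I_1^{t_0-\ell,t_0+\ell}.
\]
Then $G$ is holomorphic in $O\times X$, since $z$ avoids $(-\infty,0]$.

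From now on, $\ell$ is chosen small and then $\la$ large. Constants $C$ do not depend on $\ell$ or $\la$. The letter $M$ stands for numbers which depend only on $\ell$ and tend to $\infty$ as $\ell\to0$. The letter $\ve$ stands for quantities with $\lim_{\ell\to0}\limsup_{\la\to\infty}|\ve|=0$, uniformly in the other variables. Taylor's formula gives
\begin{equation}\label{eq-G}
G(w,\xi)=\ell\int_{-1}^1h(t_0+\ell x)\exp\mu(w\gamma x^2-\xi x+\ve)\,\rd x.
\end{equation}
In particular, $G$ and $\e^{\pm\mu\xi}$ are bounded by $\e^{C\mu}$ on $O\times X$.

For $w\in E_\la$ define $A_\pm=\mp\chi\,\e^{\pm\mu\xi}W_{t_0\pm\ell}$. By (i), we have on $X$
\begin{equation}\label{eq-three}
\big|P_1G+A_+\e^{-\mu\xi}+A_-\e^{\mu\xi}\big|=\Big|\chi\sum_{j\ge2}P_jI_j^{t_0-\ell,t_0+\ell}\Big|\le\e^{-c\la/2}.
\end{equation}
The large disc $|\xi|\le c/(2\ell)$ corresponds to $c/2\le\rRe z\le b-1/2$. On this disc, \eqref{eq-W} gives
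\[
|A_\pm|\le\exp\la\big(\theta\cdot(\rho_1(t_0\pm\ell)-\rho_1(t_0)\mp\ell p)+o(1)\big)\le\e^{C\mu},
\]
and also $|P_1|\le\e^{C\mu}$. Let $N=\lceil\mu|\log\ell|^{-1/2}\rceil$, so that $C^N=\e^{\ve\mu}$. On $X$, the functions $P_1$ and $A_\pm$ differ from their Taylor polynomials of degree $N$ in $\xi$ by at most $\e^{C\mu}(C\ell)^N\le\e^{-M\mu}$. Since $P_1$ is a unit, $\max_{|\xi|\le1}|P_1|\ge\e^{-o(\la)}$. Hence its Taylor polynomial has norm at least $\e^{-\ve\mu}$.

Substitute the Taylor polynomials in \eqref{eq-three} and divide by the largest of their norms. This gives the hypothesis of Lemma \ref{lem-spread} for the functions $\e^{-C\mu}G$, $\e^{-C\mu}\e^{-\mu\xi}$, $\e^{-C\mu}\e^{\mu\xi}$, with $\delta=\e^{-M\mu}$. The exponent $\vartheta$ does not depend on $\ell$. We apply the conclusion at $w=w_*$ and pass from the $L^2$ bound to an interior pointwise bound. We obtain polynomials $Q,B_+,B_-$ of degree at most $2N$, whose largest norm is $1$, such that
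\begin{equation}\label{eq-star}
\big|Q\,G(w_*,\cdot)+B_+\e^{-\mu\xi}+B_-\e^{\mu\xi}\big|\le\e^{-M\mu}\qquad(|\xi|\le2q+3).
\end{equation}

{\bf Step 3}\ \ We show that \eqref{eq-star} is impossible. If $\rRe\xi\ge2q$, then the maximum of $-qx^2-x\,\rRe\xi$ on $[-1,1]$ is $\rRe\xi-q$. So \eqref{eq-G} gives $|G(w_*,\xi)|\le\e^{\mu(\rRe\xi-q+\ve)}$. Dividing \eqref{eq-star} by $\e^{\mu\xi}$ on the disc $|\xi-(2q+2)|\le1$ and using (F2), we find $\|B_-\|\le\e^{\mu(-q+\ve)}$. The opposite disc gives the same bound for $\|B_+\|$. Hence $\|Q\|=1$, and \eqref{eq-star} yields
\[
|Q(\xi)G(w_*,\xi)|\le\e^{-q\mu/2}\qquad(|\xi|\le q/8).
\]
For $w=w_*$ we have $s-\ze\cdot p=\la(\ell\xi+o(1))$. By Rouch\'e's theorem this has a zero $\xi_*$, which tends to $0$ as $\la\to\infty$. Average $\log|G|=\log|QG|-\log|Q|$ over the circle $|\xi-\xi_*|=q/16$. Subharmonicity and (F2) give
\begin{equation}\label{eq-small}
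|G(w_*,\xi_*)|\le C^N\e^{-q\mu/2}\le\e^{-q\ell^2\la/4}.
\end{equation}
On the other hand, $s=\ze\cdot p$ at $\xi_*$, so that
\[
G(w_*,\xi_*)=\int_{-\ell}^\ell h(t_0+r)\exp\big(\ze\cdot(\rho_1(t_0+r)-\rho_1(t_0)-rp)\big)\,\rd r.
\]
Here $\ze/\la\to w_*\eta$, and the real part of the exponent is at most $-q\la r^2/2$. For fixed small $\ell$, the substitution $r=x/\sqrt\la$ and dominated convergence give
\[
\sqrt\la\,G(w_*,\xi_*)\longrightarrow h(t_0)\int_\BR\e^{w_*\gamma x^2}\rd x\ne0.
\]
This contradicts \eqref{eq-small}.
\end{proof}

\section{Proof of Theorem \ref{thm-one}}\label{sec-one}

In this section $h\equiv1$. Lemma \ref{lem-silent}, applied to $u_1-u_2$, shows that $\{(f_1,\rho_1),(-f_2,\rho_2)\}$ is silent. We denote the polynomials of Lemma \ref{lem-poly} by $P_1$ and $-P_2$, and put
\[
W_t=P_1I_1^{0,t}-P_2I_2^{0,t}.
\]

\subsection{Two auxiliary lemmas}

Both lemmas concern any silent pair with nonzero profiles such that
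\begin{equation}\label{eq-differ}
\rho_1-\rho_2\mbox{ does not vanish identically on any initial interval.}
\end{equation}
Under \eqref{eq-differ}, almost every unit vector $e$ is \emph{admissible} in the following sense: $\wh f_1(\tau e)\not\equiv0$, and $e\cdot(\rho_1-\rho_2)$ does not vanish identically on any initial interval.

\begin{lem}\label{lem-unit}
Let $e$ be admissible. Along a suitable sequence $\la\to\infty$, and after a set of measure $o(1)$ is removed from $E_\la$, the polynomials $P_1$, $P_2$ and $P_1-P_2$ are units. In particular, $f_1\ne f_2$.
\end{lem}

\begin{proof}
Write $I_j=I_j^{0,T}$. Fix a closed disc $B$ in the half-plane $\rRe z>\max\{L+1,(C_1+2)/T\}$. On $B$ we have $|W_T|\le\e^{-\la}$ by \eqref{eq-rel}. The substitution $r=x/\la$ shows that
\[
\la I_j\longrightarrow(z-w\eta\cdot\rho_j'(0))^{-1}\quad\mbox{uniformly on }\cA\times B.
\]
Since one of $P_1,P_2$ has norm $1$, it follows that both are units.

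Let $\Theta=I_1-I_2$ and $z_0=L+2$. By Lemma \ref{lem-orbit} with $y_j=e\cdot\rho_j$, there is a sequence $s=\la z_0\to+\infty$ along which $|\Theta|\ge\e^{-o(\la)}$ at $\ze=s^{\al/2}e$. Put $r_\la=s^{\al/2}/(2\la)$, which is less than $1$ for large $\la$. For $z=z_0$, \eqref{eq-freq} reads $\ze=\la(w\eta+r_\la^2w^{-1}\overline\eta)$, and $\ze=s^{\al/2}e$ corresponds to $w=r_\la$. The reflection $w\mapsto r_\la^2/\overline w$ conjugates $\ze$, and hence $\Theta$. The maximum principle in the annulus $r_\la^2\le|w|\le1$ therefore gives
\[
\max_{|w|=1}|\Theta(w,z_0)|\ge\e^{-o(\la)}.
\]
For large $\la$ we have $|\Theta|\le1$ when $w\in\cO$ and $z$ lies in a bounded subset of $\{\rRe z>L+1\}$. By (F1) in $w$, we obtain $|\Theta(w,z_0)|\ge\e^{-o(\la)}$ outside a subset of $\cA$ of measure $o(1)$. For the remaining $w$, (F1) in $z$ gives $\int_B\log|\Theta|\ge-o(\la)$. Hence $\max_B|P_2\Theta|\ge\e^{-o(\la)}$. The identity $(P_1-P_2)I_1=W_T-P_2\Theta$ shows that $P_1-P_2$ is a unit.
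\end{proof}

Given $\theta\in\BR^d\setminus\{0\}$, put $y_j=\theta\cdot\rho_j$. We call $t_0\in(0,T)$ a \emph{record} for $y_j$ if
\[
y_j'(t_0)>0\quad\mbox{and}\quad y_j(r)<y_j(t_0)\quad(0\le r<t_0).
\]
Equivalently, $y_j(r)\le y_j(t_0)-c(t_0-r)$ on $[0,t_0]$ for some $c>0$. This property is stable under small changes of $\theta$. A record is followed by records as long as $y_j'>0$.

\begin{lem}\label{lem-record}
Assume \eqref{eq-differ}, and let $t_0$ be a record for $y_1$. Then $\rho_1''(t_0)=0$ in each of the following cases.

{\rm(a)} $y_2<y_1(t_0)$ on $[0,t_0]$.

{\rm(b)} There are $0\le a<t_0<t_1\le T$ such that $y_2<y_1(t_0)$ on $[0,a]$, and on $[a,t_1]$ either $\rho_2=\rho_1$ or $\rho_2$ is affine.

\noindent The same holds with the indices exchanged.
\end{lem}

\begin{proof}
Suppose that $\rho_1''(t_0)\ne0$. The hypotheses are open in $\theta$ and invariant under positive scaling. So we may assume that $\theta=e$ is admissible and $e\cdot\rho_1''(t_0)\ne0$. They then hold uniformly for $\theta(w)$, with $w$ in a small disc $U$ centered at $1$. Apply Lemmas \ref{lem-poly} and \ref{lem-unit} with this disc. In each case we shall use Proposition \ref{prop-key} to obtain the contradiction $\eta\cdot\rho_1''(t_0)=0$. Its condition (iii) follows from \eqref{eq-rel} for large $b$, because $t_1>t_0$.

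In case (a), take $a=0$, $t_1=T$ and $W_0=0$. Conditions (i) and (ii) are clear.

In case (b), both $y_1$ and $y_2$ are less than $y_1(t_0)$ on $[0,a]$, which gives (ii) for $W_a$. If $\rho_2=\rho_1$ on $[a,t_1]$, then
\[
W_t=W_a+(P_1-P_2)I_1^{a,t},
\]
and the proposition applies with $n=1$. If $\rho_2'=p$ is constant on $[a,t_1]$, we put
\[
W_t^*=(s-\ze\cdot p)W_t-P_2\,\e^{\ze\cdot\rho_2(t)-st}.
\]
Evaluating $I_2^{a,t}$ explicitly gives $W_t^*=W_a^*+(s-\ze\cdot p)P_1I_1^{a,t}$. The coefficient is a unit, and $W^*$ satisfies (ii), as well as (iii) for large $b$. So the proposition again applies with $n=1$.
\end{proof}

\subsection{Case of initially equal orbits}

Suppose that $\rho_1=\rho_2$ on $[0,t_*]$, where $t_*>0$ is maximal. Use \eqref{eq-silent} on $[0,t_*]$ with $\ze=\tau e$ and $s=\tau^{2/\al}$, where $e$ is any unit vector and $\tau\to+\infty$. Since $sI_1^{0,t_*}\to1$ and $2/\al>1$, the function $(\wh f_1-\wh f_2)(\tau e)$ decays faster than any exponential. It is $O(\e^{C\rRe\tau})$ in the right half-plane, so it vanishes by (F3). Hence $f_1=f_2$.

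If $t_*<T$, restarting at $t_*$ gives a silent pair which has equal profiles and satisfies \eqref{eq-differ}. This contradicts Lemma \ref{lem-unit}. Thus $t_*=T$, and alternative (a) holds.

\subsection{Case of initially different orbits}

Now assume \eqref{eq-differ}. We first prove that both orbits are affine.

\medskip{\bf Step 1}\ \ Suppose that, for some $\theta$, a time $t_*$ is a record for both $y_1$ and $y_2$, and $y_1(t_*)=y_2(t_*)$. We claim that both orbits are affine on $[t_*,T]$.

Let $\mathcal J=(t_*,t^*)\subset(0,T)$ be the largest interval on which $y_1',y_2'>0$. Every $t\in\mathcal J$ is a record for both functions. We have $\rho_1''(t)=\rho_2''(t)=0$ in each of the following situations.
\begin{itemize}
\item The orbits coincide near $t$. Then Lemma \ref{lem-record}(b) applies.
\item $y_1(t)=y_2(t)$ but $\rho_1(t)\ne\rho_2(t)$. Then Lemma \ref{lem-record}(a) applies to $\rho_1$ and to $\rho_2$, with $\theta$ replaced by $\theta\pm\ve(\rho_1(t)-\rho_2(t))$ for small $\ve>0$.
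\item $y_1(t)\ne y_2(t)$, say $y_1(t)>y_2(t)$. Let $(a,t_1)$ be the component of $\{y_1>y_2\}\cap\mathcal J$ containing $t$. By Lemma \ref{lem-record}(a), $\rho_1$ is affine on it. Since $\max_{[0,a]}y_1=y_1(a)=y_2(a)<y_2(t)$, Lemma \ref{lem-record}(b) gives $\rho_2''(t)=0$.
\end{itemize}
These times are dense in $\mathcal J$, so both orbits are affine on $\mathcal J$. The slopes $y_j'$ are then positive constants, and hence $t^*=T$.

\medskip{\bf Step 2}\ \ We show that one orbit is affine on $[0,T]$. By \eqref{eq-differ}, there is $\theta$, equal to a coordinate vector or its negative, such that $\psi=\max\{y_1,y_2\}$ takes positive values arbitrarily near $0$. By Sard's theorem, there are arbitrarily small $t_0>0$ at which $\psi$ first reaches a positive number that is a regular value of both $y_1$ and $y_2$. Such a $t_0$ is a record for each $y_j$ with $y_j(t_0)=\psi(t_0)$.

If $y_1(t_0)=y_2(t_0)$, Step 1 applies. Otherwise, say $y_1(t_0)>y_2(t_0)$. By Lemma \ref{lem-record}(a), $\rho_1$ is affine from $t_0$ on as long as $y_1'>0$ and $y_1>y_2$. So it is affine up to $T$, or up to the first time $t_*<T$ with $y_2(t_*)=y_1(t_*)$. At such a time $y_2'(t_*)\ge y_1'(t_*)>0$, and Step 1 applies from $t_*$ on. In all cases one orbit is affine on $[t_0,T]$. Letting $t_0\to0$ proves the claim.

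\medskip{\bf Step 3}\ \ Say that $\rho_2$ is affine on $[0,T]$. Let $t_*\ge0$ be maximal with $\rho_1=0$ on $[0,t_*]$. If $t_*<T$, then as in Step 2 there are $\theta$ and records $t_0\downarrow t_*$ for $y_1$ with $y_1(t_0)>0=y_2(0)$. Apply Lemma \ref{lem-record}(b) with $a=0$ and $t_1=T$. It gives $\rho_1''=0$ from $t_0$ on as long as $y_1'>0$, and hence on $[t_0,T]$. Therefore $\rho_1''=0$ on $[0,T]$. We have proved that $\rho_j(t)=p_jt$, and $p_1\ne p_2$ by \eqref{eq-differ}.

\medskip{\bf Step 4}\ \ It remains to identify $\al$ and the profiles. Multiply \eqref{eq-silent} by $(s-\ze\cdot p_1)(s-\ze\cdot p_2)$ and evaluate the integrals. With $\ze=\tau e$ and $s=\tau^{2/\al}$, we find that
\[
(s-\ze\cdot p_2)\wh f_1(\ze)-(s-\ze\cdot p_1)\wh f_2(\ze)
\]
decays faster than any exponential as $\tau\to+\infty$. It is holomorphic and $O(\e^{C\rRe\tau}|1+\tau|^C)$ in the right half-plane, so it vanishes by (F3). Thus
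\begin{equation}\label{eq-alg}
|\ze|^{2/\al}(\wh f_1-\wh f_2)=(\ze\cdot p_2)\wh f_1-(\ze\cdot p_1)\wh f_2\qquad(\ze\in\BR^d).
\end{equation}
Since $f_1\ne f_2$ by Lemma \ref{lem-unit}, we can restrict \eqref{eq-alg} to a line through $0$ on which $\wh f_1\not\equiv\wh f_2$. Then $|\tau|^{2/\al}$ agrees with a meromorphic function for real $\tau$ near $0$. This forces $m=1/\al\in\BN$.

Put $q_j(\ze)=(\ze\cdot\ze)^m-\ze\cdot p_j$. Then $q_2\wh f_1=q_1\wh f_2$ on $\BC^d$. A common factor of $q_1$ and $q_2$ would be a multiple of $\ze\cdot(p_1-p_2)$. But $d\ge2$, so the zero set of this form contains a real line through $0$, and $q_1$ does not vanish identically on such a line. Hence $q_1$ and $q_2$ are coprime. So $\wh f_1/q_1=\wh f_2/q_2$ is holomorphic outside a set of codimension two, and is therefore entire. If $f$ is a compactly supported distribution and $\wh f$ divided by a polynomial is entire, then the quotient is $\wh\phi$ for a compactly supported distribution $\phi$ \cite[Theorem 7.3.2]{H90}. This gives $f_j=(\tri^m+p_j\cdot\nabla)\phi$, and $\phi\in H^{2m}(\BR^d)$ by ellipticity. Thus alternative (b) holds.

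\subsection{The converse}

Assume (b). The set $\BR^d\setminus D$ is connected, and $\phi(\cdot-p_jt)$ solves a homogeneous elliptic equation with constant coefficients there. So it is analytic there and, having compact support, it vanishes outside $D$. Put
\[
\Psi=\phi(x-p_1t)-\phi(x-p_2t),\qquad v=-\sum_{k=0}^{m-1}J^{1-\al k}\tri^{m-1-k}\pa_t\Psi.
\]
Then $v$ is supported in $D$. Since $\Psi(\cdot,0)=0$, a telescoping sum gives
\[
v-J^\al\tri v=J^\al(\tri^m\Psi-\pa_t\Psi)=J^\al\big(f_1(x-p_1t)-f_2(x-p_2t)\big).
\]
Hence $u_1=u_2+v$ has the required properties. Theorem \ref{thm-one} is proved.\qed

\section{Proof of Theorem \ref{thm-many}}\label{sec-many}

By Lemma \ref{lem-silent}, the sources $(f_j,\rho_j)$ and $(-\wt f_k,\wt\rho_k)$ together form a silent family. Whenever $\rho_j=\wt\rho_k$ on an initial interval, we merge the two sources into one with profile $f_j-\wt f_k$, and we discard it if this profile is zero. For this purpose we shorten $T$. Assertion (a) says that no source remains.

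Suppose that some remain, and denote them again by $(f_j,\rho_j)$. They form a silent family with nonzero initial velocities. Each initial velocity belongs to at most two orbits, and two such orbits do not coincide on any initial interval. Avoiding countably many null sets, we choose a unit vector $e$ such that:
\begin{itemize}
\item $\wh f_1(\tau e)\not\equiv0$;
\item the numbers $e\cdot\rho_j'(0)$ are nonzero, and different for different initial velocities;
\item for $j\ne k$, the function $e\cdot(\rho_j-\rho_k)$ does not vanish identically on any initial interval;
\item the open set $\mathcal T=\{t;\ h(t)\ne0,\ e\cdot\rho_j''(t)\ne0\mbox{ for all }j\}$ is dense in $(0,T)$.
\end{itemize}
The polynomials of Lemma \ref{lem-poly} may now have very different sizes, depending on $w$. We remove this difficulty by passing to a minimal relation.

\medskip{\bf Step 1}\ \ Apply Lemma \ref{lem-poly} with any disc. Fix $b\ge L+2$ with $C_1-T(b-1)\le-1$, and let $Z=\{|\rRe z-b|<1\}$. Call a nonempty set $S$ of indices \emph{dependent} if there are $c_0>0$, a sequence $\la\to\infty$, sets $E_\la\subset\cA$ of measure bounded away from zero, and polynomials $P_j$ in $z^\al$ of degree $o(\la)$ such that
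\begin{equation}\label{eq-dep}
\max_{j\in S}\|P_j\|=1,\qquad\sum_{j\in S}P_jI_j^{0,T}\lesssim\e^{-c_0\la}\quad\mbox{on }Z.
\end{equation}
The set of all indices is dependent by \eqref{eq-rel}. Let $S$ be a minimal dependent set.

We may take $E_\la=\cA$ in \eqref{eq-dep}, at the cost of new polynomials and a smaller $c_0$. To see this, exhaust $Z$ by relatively compact open rectangles $Z_R$. For large $\la$ we have $|I_j^{0,T}|\le1$ on $\cO\times Z_R$. Since $z\mapsto z^\al$ is injective on $Z$, Lemma \ref{lem-spread} applies with $O=\cO$, $O'=\cA$, $X=\{z^\al;\ z\in Z_R\}$ and $\delta=\e^{-c_0\la/2}$. The exponent $\vartheta$ is independent of $R$, and $C^N=\e^{o(\la)}$ for each fixed $R$. Letting $R$ tend to infinity slowly with $\la$, we obtain \eqref{eq-dep} for all $w\in\cA$, with $\vartheta c_0/2$ in place of $c_0$.

For each $j\in S$ and $c'>0$, the set of $w$ with $\|P_j\|<\e^{-c'\la}$ has measure $o(1)$. Otherwise we could drop the $j$th term along a subsequence, and $S\setminus\{j\}$ would be dependent. Letting $c'$ tend to zero slowly, we conclude that all $P_j$, $j\in S$, are units after a set of measure $o(1)$ is removed from $\cA$.

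\medskip{\bf Step 2}\ \ Choose $w_0\in\{1,-1\}$ such that, for $\theta=\theta(w_0)=\pm e$, the number $\max_{j\in S}\theta\cdot\rho_j'(0)$ is positive. This maximum is attained by one or two indices, and the corresponding functions $\theta\cdot\rho_j$ have positive derivative near $0$. If there are two, they differ on an open set which accumulates at $0$. Hence there are arbitrarily small $t_0\in\mathcal T$ at which one of them, renumbered as $\theta\cdot\rho_1$, has a record and satisfies
\[
\theta\cdot\rho_j(r)<\theta\cdot\rho_1(t_0)\qquad(0\le r\le t_0,\ j\in S\setminus\{1\}).
\]
Fix such a $t_0<c_0/(2b)$, and restrict $w$ to a small disc around $w_0$. Take $a=0$, $t_1=T$ and $W_0=0$ in Proposition \ref{prop-key}. Conditions (i) and (ii) hold for small $c$, and (iii) follows from \eqref{eq-dep}. Thus $\eta\cdot\rho_1''(t_0)=0$, which contradicts $t_0\in\mathcal T$. This proves (a).

\medskip{\bf Step 3}\ \ Return to the original $T$ and the original families, numbered as in (a). Let $t_*>0$ be maximal such that $\rho_j=\wt\rho_j$ on $[0,t_*]$ for all $j$, and suppose that $t_*<T$. Restart at $t_*$. Under the hypothesis of (b), the new initial velocities $\rho_j'(t_*)=\wt\rho_j'(t_*)$ are nonzero and pairwise distinct. The proof of (a) used only silence, so each orbit of the first family coincides with one of the second family for some time after $t_*$. Comparing the velocities at $t_*$ shows that $\rho_j$ is matched with $\wt\rho_j$. This contradicts the maximality of $t_*$ and proves (b).\qed

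\section{Proof of Proposition \ref{prop-wave}}\label{sec-wave}

Take $\phi\in C_0^\infty(\BR^d)$ with $\int\phi\,\rd x=1/\ell$, supported in $|x|<R-\ell-\max|\rho|$. Let
\[
S(r)=\frac{\sin(r\sqrt{-\tri})}{\sqrt{-\tri}},\qquad Q(r)=\int_0^rS(r')\,\rd r'.
\]
Then $Q$ is even and $Q''-\tri Q$ is the identity. Both operators enlarge supports by at most $|r|$. The function $g(t)=\phi(\cdot-\rho(t+\ell))$ is even and $2\ell$-periodic in $t$. Put
\[
v(t)=-\frac12\int_{-\ell}^\ell Q(r)g(t-r)\,\rd r,\qquad\overline g=\frac12\int_{-\ell}^\ell g(r)\,\rd r.
\]
Then $v$ is even in $t$ and supported in $|x|<R$. Two integrations by parts and periodicity give
\[
(\pa_t^2-\tri)v=S(\ell)g(t-\ell)-\overline g=(S(\ell)\phi)(\cdot-\rho(t))-\overline g.
\]
Hence $u=v(t)-v(0)$, $f_1=S(\ell)\phi$ and $f_2=\overline g-\tri v(0)$ have the stated properties. In particular, $\int f_1\,\rd x=\int f_2\,\rd x=\ell\int\phi\,\rd x=1$.\qed

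\section{Concluding remarks}\label{sec-end}

For $0<\al<2$, one local observation in finite time separates the profile of a moving source from its orbit. For a single source of constant intensity, the only obstruction is the family in Theorem \ref{thm-one}(b). The proofs depend on $\al<2$ through the estimate $\ze=\la(w\eta+o(1))$, and Proposition \ref{prop-wave} shows that the conclusion changes when this estimate is lost.

Several questions remain open. Our arguments give no stability estimate. They use the translation invariance of the Laplacian, so variable coefficients require another idea. For several sources, we do not know whether the conditions on the velocities can be removed. We also do not know what can be determined when each source has its own unknown intensity.

\end{document}
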